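\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbf S^{n-1}}

\begin{document}

\title{A short proof of the jump and variational inequalities\\ for rough operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Mathematics Subject Classification}: 42B20, 42B25.}
\footnotetext{\emph{Key words and phrases}: jumps, variation, rough kernels, method of rotations, Hardy space.}}

\begin{abstract}
Ding, Hong and Liu proved the $q$-variation inequality, $q>2$, for truncated homogeneous singular integrals with kernel $\Omega\in H^1(\Sph)$, and the jump inequality for $\Omega\in L\log^+\!L(\Sph)$. We derive both from one identity. It writes the truncations as integrals of one-dimensional averages and truncated Hilbert transforms against fixed finite measures. The proof gives the jump inequality for every $\Omega\in H^1(\Sph)$ of mean zero, a case they left open. It also yields stronger forms of their theorems on Grafakos--Stefanov kernels and on rough averages.
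\end{abstract}

\section{Introduction}

Jump and variational inequalities are quantitative forms of almost everywhere convergence. They originate in L\'epingle's work on martingales \cite{Lep,PX}. Bourgain \cite{Bou}, and then Jones and his coauthors \cite{JKRW,CJRW1,CJRW2,JSW}, carried them over to averages and singular integrals. This note concerns the rough operators studied by Ding, Hong and Liu \cite{DHL}. We begin with the notation and the earlier results.

\medskip
1. \emph{The $q$-variation and the $\lambda$-jump function}

For complex numbers $a=\{a_t\}_{t\in I}$, where $I\subset(0,\infty)$, put
$$
\|a\|_{V_q(I)}=\sup_{t\in I}|a_t|+\sup_{t_0<\dots<t_N}\Big(\sum_{k=1}^N|a_{t_k}-a_{t_{k-1}}|^q\Big)^{1/q}.
$$
Let $N_\lambda(a)$ be the supremum of the $N$ for which there are $s_1<t_1\le\dots\le s_N<t_N$ in $I$ with $|a_{t_k}-a_{s_k}|>\lambda$ for every $k$. Applying these definitions at each point to a family of functions $\mathcal F=\{F_t\}_{t>0}$ gives functions $V_q(\mathcal F)$ and $N_\lambda(\mathcal F)$. We fix $q>2$ throughout and treat both at once by writing
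$$
[\mathcal F]_p=\sup_{\lambda>0}\big\|\lambda\sqrt{N_\lambda(\mathcal F)}\big\|_{p}+\|V_q(\mathcal F)\|_{p}.
$$
This quantity is homogeneous, and $[\mathcal F]_p\le2\|V_2(\mathcal F)\|_p$.

\medskip
2. \emph{The family $\mathcal T$ of truncated singular integrals}

Let $n\ge2$ and $y'=y/|y|$. For $\Omega\in L^1(\Sph)$ with
\begin{equation}\label{cancel}
\int_{\Sph}\Omega\,d\sigma=0,
\end{equation}
let $\mathcal T=\{T_\varepsilon\}_{\varepsilon>0}$ be given by
$$
T_\varepsilon f(x)=\int_{|y|>\varepsilon}\frac{\Omega(y')}{|y|^n}f(x-y)\,dy .
$$
Campbell, Jones, Reinhold and Wierdl \cite{CJRW2} bounded $V_q(\mathcal Tf)$ in $L^p$ for $\Omega\in L\log^+\!L(\Sph)$. Jones, Seeger and Wright \cite{JSW} obtained the jump inequality for $\Omega\in L^r(\Sph)$, $r>1$. The main theorem of \cite{DHL} improves both results.

\begin{thma}[\cite{DHL}]
Assume \eqref{cancel} and let $1<p<\infty$.

{\rm(i)} If $\Omega\in H^1(\Sph)$, then $\|V_q(\mathcal Tf)\|_p\le C\|f\|_p$.

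{\rm(ii)} If $\Omega\in L\log^+\!L(\Sph)$, then $\sup_{\lambda>0}\|\lambda\sqrt{N_\lambda(\mathcal Tf)}\|_p\le C\|f\|_p$.
\end{thma}

Since $L\log^+\!L(\Sph)\subset H^1(\Sph)$ (see \cite{RW,LDY}), both parts are contained in the following statement.

\begin{theorem}\label{main}
If $\Omega\in H^1(\Sph)$ satisfies \eqref{cancel} and $1<p<\infty$, then
$$
[\mathcal Tf]_p\le C_{p,q,n}\|\Omega\|_{H^1(\Sph)}\|f\|_p\qquad\text{for all } f\in L^p(\R^n).
$$
\end{theorem}

\begin{remark}
The jump inequality for $H^1$ kernels is posed as an open problem in \cite{DHL}, and we know of no earlier proof. The recent papers \cite{BS,CLW} on the endpoint $p=1$ quote Theorem A(ii) for $p>1$, and \cite{BS} uses it as an input. The singular kernels in \cite{MSZ2} satisfy size and Dini-type conditions that are not assumed here.
\end{remark}

The method also applies under the condition of Grafakos and Stefanov \cite{GS},
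\begin{equation}\label{GScond}
\sup_{\xi\in\Sph}\int_{\Sph}|\Omega(\theta)|\Big(\log\frac1{|\theta\cdot\xi|}\Big)^{1+\alpha}d\sigma(\theta)<\infty .
\end{equation}

\begin{theorem}\label{thmGS}
Let $\Omega\in L^1(\Sph)$ satisfy \eqref{cancel}, and \eqref{GScond} for some $\alpha>0$. Then $[\mathcal Tf]_p\le C\|f\|_p$ for $\frac{2+2\alpha}{1+2\alpha}<p<2+2\alpha$.
\end{theorem}

In \cite{DHL} this is proved for $\alpha>1$ and $\frac{3+\alpha}{1+\alpha}<p<\frac{3+\alpha}2$. The range above is the one found in \cite{FGP} for the untruncated operator.

The proof of Theorem A in \cite{DHL} has two parts. Short variations and $q$-variations are treated by rotations, with a five-term decomposition of even kernels. Dyadic jumps are treated by splitting $\Omega$ into level sets and summing square function estimates, whose constants come from Fourier decay and must be tracked. We replace both parts by one formula. For $y\in\R^n\setminus\{0\}$ let
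\begin{equation}\label{lineops}
A^y_tf(x)=\frac1t\int_0^tf(x-sy)\,ds,\qquad H^y_tf(x)=\int_{|s|>t}f(x-sy)\,\frac{ds}s .
\end{equation}
Let $h_o$ and $h_e$ be the odd and even parts of
\begin{equation}\label{defh}
h(y)=\Omega(y')|y|^{1-n}\chi_{\{|y|<1\}},
\end{equation}
and let $R_1,\dots,R_n$ be the Riesz transforms. The formula is
\begin{equation}\label{formula}
T_\varepsilon f=\frac12\int_{\R^n}h_o(y)H^y_\varepsilon f\,dy
-\frac12\sum_{j=1}^n\int_{\R^n}R_jh_e(y)\,H^y_\varepsilon R_jf\,dy
-\int_{\Sph}\Omega(\theta)A^\theta_\varepsilon f\,d\sigma(\theta).
\end{equation}
The weights $h_o$, $R_jh_e$ and $\Omega$ are integrable and do not depend on $\varepsilon$. So Minkowski's inequality for $[\,\cdot\,]_p$ reduces Theorem \ref{main} to the real line.

The ingredients have a history. Rotations, and the use of Riesz transforms to make an even kernel odd, are due to Calder\'on and Zygmund \cite{CZ}. Ryabogin and Rubin \cite{RR} represented singular integrals with $H^1$ kernels as integrals of wavelet transforms, and proved their $L^p$ boundedness in that way. Proposition \ref{wavelet} below is a jump version of their approach. Minkowski's inequality for jumps is due to Mirek, Stein and Zorin-Kranich \cite{MSZ1}. What we add is the combination, with a choice of $h$ that produces the sharp truncation up to a single family of averages. The Riesz transforms act only on the integrable function $h_e$ and on $f$, so no pointwise kernel estimates are needed.

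\medskip
3. \emph{The family $\mathcal M$ of rough averages}

Let $\mathcal M=\{M_t\}_{t>0}$, where $M_tf(x)=t^{-n}\int_{|y|<t}\Omega(y')f(x-y)\,dy$.

\begin{theorem}\label{thmM}
If $\Omega\in L^1(\Sph)$ and $1<p<\infty$, then $[\mathcal Mf]_p\le C_{p,q,n}\|\Omega\|_1\|f\|_p$.
\end{theorem}

The variational part is in \cite{DHL}. The jump part is proved there for $\Omega$ in $H^1(\Sph)$ or in $L(\log^+\!L)^{1/2}(\Sph)$.

Theorem \ref{main} is proved in Section 2. Sections 3 and 4 deduce Theorems \ref{thmGS} and \ref{thmM} and are not needed for it.

\section{Proof of Theorem \ref{main}}

We write $k_t(x)=t^{-n}k(x/t)$ and $\|k\|_{H^1(\R^n)}=\|k\|_1+\sum_j\|R_jk\|_1$. Besides the $L^p$ boundedness of $R_j$, the Littlewood--Paley and Fefferman--Stein inequalities and Marcinkiewicz interpolation, we use three classical facts.

\begin{itemize}
\item[(a)] (L\'epingle's inequality and its jump form \cite{Lep,PX,Bou}.) If $\mathbb E_k$ are the dyadic conditional expectations on $\R$, then $[\{\mathbb E_kf\}_k]_p\le C\|f\|_p$ for $1<p<\infty$.
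\item[(b)] (Atomic decomposition \cite{Col,LDY}.) If $\Omega\in H^1(\Sph)$ satisfies \eqref{cancel}, then $\Omega=\sum c_ia_i$ with $\sum|c_i|\le C\|\Omega\|_{H^1(\Sph)}$. Each $a_i$ has mean zero, is supported in a cap $\{|\theta-\theta_0|\le\rho\}$ with $0<\rho\le2$, and is bounded by $\rho^{1-n}$.
\item[(c)] (\cite[Chapter III]{St}.) If $b$ has mean zero, is supported in a ball of $\R^n$ of radius $2\delta$, and is bounded by $\delta^{-n}$, then $\|b\|_{H^1(\R^n)}\le C$.
\end{itemize}

Let $f\in L^p$. By H\"older's inequality along lines, the integrals defining $T_tf$, $M_tf$, $A_t^yf$ and $H_t^yf$ converge absolutely and are continuous in $t$ for almost every $x$. They also define continuous maps $L^p\to L^1_{\rm loc}$. By monotone convergence we may therefore let $t$ run over a finite set, provided our constants do not depend on it. On a finite set $N_\lambda$ and $V_q$ are lower semicontinuous. So by Fatou's lemma we may take $f$ in the dense class
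$$
\mathscr S_0=\{f:\hat f\in C_c^\infty(\R^n\setminus\{0\})\},
$$
which the Riesz transforms preserve.

We need two tools in which $\Omega$ plays no role. Both are known, and we prove them in Subsections 2.2 and 2.3.

\begin{lemma}\label{mink}
Let $1<p<\infty$ and let $\mu$ be a finite complex measure. Let $\mathcal F^y=\{F^y_t\}$ be jointly measurable families with $[\mathcal F^y]_p\le B$ for all $y$. If $F_t=\int F^y_t\,d\mu(y)$ converges absolutely almost everywhere, then
$$[\{F_t\}]_p\le C_pB\|\mu\|.$$
In particular, $[\sum_l\mathcal F^l]_p\le C_p\sum_l[\mathcal F^l]_p$.
\end{lemma}

\begin{proposition}\label{line}
For $1<p<\infty$, $n\ge1$ and $y\in\R^n\setminus\{0\}$,
$$[\{A^y_tf\}]_p+[\{H^y_tf\}]_p\le C_{p,q}\|f\|_p .$$
\end{proposition}

\subsection{Reduction to lines}

For $f\in\mathscr S_0$ put $\mathcal U^kf=\{U^k_\varepsilon f\}_{\varepsilon>0}$, where
$$
U^k_\varepsilon f=\int_\varepsilon^\infty k_t*f\,\frac{dt}t .
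$$

\begin{proposition}\label{wavelet}
For $k\in H^1(\R^n)$ and $1<p<\infty$, we have $[\mathcal U^kf]_p\le C\|k\|_{H^1(\R^n)}\|f\|_p$.
\end{proposition}

\begin{proof}
First let $k$ be any odd integrable function. Then
$$k_t*f(x)=\frac12\int k(y)\big(f(x-ty)-f(x+ty)\big)\,dy.$$
For fixed $x$, the integral $\int_0^\infty|f(x-ty)-f(x+ty)|\,dt/t$ depends only on $y'$ and is bounded. Fubini's theorem gives
$$
U^k_\varepsilon f=\frac12\int k(y)H^y_\varepsilon f\,dy .
$$
Hence $[\mathcal U^kf]_p\le C\|k\|_1\|f\|_p$, by Lemma \ref{mink} and Proposition \ref{line}.

Now let $k\in H^1(\R^n)$ have odd and even parts $k_o$ and $k_e$. The function $R_jk_e$ is the odd part of $R_jk$, so it is odd and $\|R_jk_e\|_1\le\|R_jk\|_1$. The Riesz transforms commute with dilations and satisfy $\sum_jR_j^2=-I$. Therefore
$$
k_t*f=(k_o)_t*f-\sum_{j=1}^n(R_jk_e)_t*R_jf .
$$
The odd case applies to each of these $n+1$ terms, and $\|R_jf\|_p\le C\|f\|_p$.
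\end{proof}

The next lemma is a variant of one half of the Ricci--Weiss characterization of $H^1(\Sph)$ \cite{RW}.

\begin{lemma}\label{hardy}
If $\Omega\in H^1(\Sph)$ satisfies \eqref{cancel}, then the function $h$ in \eqref{defh} satisfies $\|h\|_{H^1(\R^n)}\le C\|\Omega\|_{H^1(\Sph)}$.
\end{lemma}

\begin{proof}
By (b) we may assume that $\Omega$ is one atom, with centre $\theta_0$ and radius $\rho$. For $m\ge0$ let $r_m=(1+\rho)^{-m}$, and let $b_m$ be the restriction of $h$ to the shell $r_{m+1}\le|y|<r_m$. Then $b_m$ has mean zero, is supported in $\{|y-r_m\theta_0|\le2\rho r_m\}$, and satisfies
$$|b_m|\le(\rho r_{m+1})^{1-n}\le3^{n-1}(\rho r_m)^{1-n}.$$
So $\|b_m\|_{H^1(\R^n)}\le C\rho r_m$ by (c). Finally $h=\sum_mb_m$ and $\sum_m\rho r_m=1+\rho\le3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $h_t(y)=t^{-1}\Omega(y')|y|^{1-n}\chi_{\{|y|<t\}}$, we have
$$
\int_\varepsilon^\infty h_t(y)\,\frac{dt}t=\frac{\Omega(y')|y|^{1-n}}{\max(\varepsilon,|y|)}
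=\frac{\Omega(y')}{|y|^n}\chi_{\{|y|\ge\varepsilon\}}+h_\varepsilon(y).
$$
Convolve with $f\in\mathscr S_0$ and write $h_\varepsilon*f$ in polar coordinates. For any $\Omega\in L^1(\Sph)$ this gives
\begin{equation}\label{key}
T_\varepsilon f=U^h_\varepsilon f-\int_{\Sph}\Omega(\theta)A^\theta_\varepsilon f\,d\sigma(\theta).
\end{equation}
Together with the proof of Proposition \ref{wavelet}, this is formula \eqref{formula}. The first family on the right is bounded by Proposition \ref{wavelet} and Lemma \ref{hardy}. The second is bounded by Lemma \ref{mink} and Proposition \ref{line}.
\end{proof}

\subsection{Proof of Lemma \ref{mink}}

In \cite{MSZ1} the lemma comes from identifying the jump quantity with a real interpolation norm. We use the same exponents, but argue directly with a convex functional, a version of {\L}ochowski's truncated variation (see \cite{LM}).

For $V_q$ the claim is the usual Minkowski inequality. For the jumps, normalize $B=\|\mu\|=1$ and fix $\lambda>0$. Put $r=\max(1,2/p)$ and $s=pr/2$, so that $1\le r<2$ and $s\ge1$. Define
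$$
W(a)=\sup_{t_0<\dots<t_N}\Big(\sum_k\big(|a_{t_k}-a_{t_{k-1}}|-\lambda\big)_+^r\Big)^{1/r}.
$$
Sorting the increments by size gives
$$
\lambda N_{2\lambda}(a)^{1/r}\le W(a)\le\sum_{j\ge0}2^{j+1}\lambda\,N_{2^j\lambda}(a)^{1/r}.
$$
For every $\tau>0$ we have $\|N_\tau(\mathcal F^y)^{1/r}\|_s=\|N_\tau(\mathcal F^y)^{1/2}\|_p^{2/r}\le\tau^{-2/r}$. As $r<2$, the upper bound for $W$ sums to $\|W(\mathcal F^y)\|_s\le C\lambda^{1-2/r}$.

Let $\mathcal F=\{F_t\}$. Convexity of $z\mapsto(|z|-\lambda)_+$ and Minkowski's inequality in $\ell^r$ give $W(\mathcal F)\le\int W(\mathcal F^y)\,d|\mu|(y)$. By Minkowski's inequality in $L^s$,
$$
\lambda\,\|N_{2\lambda}(\mathcal F)^{1/2}\|_p^{2/r}\le\|W(\mathcal F)\|_s\le C\lambda^{1-2/r}.
$$
Thus $\lambda\|N_{2\lambda}(\mathcal F)^{1/2}\|_p\le C$. For the last assertion, normalize each $\mathcal F^l$ and give it mass $[\mathcal F^l]_p$.\qed

\subsection{Proof of Proposition \ref{line}}

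This is the classical one-dimensional theory of \cite{JKRW,CJRW1,JSW}. We derive it from (a) along the usual lines, except that Lemma \ref{mink} lets us replace the comparison with a martingale by an average over dyadic grids.

For either family it suffices to treat $n=1$ and $y=1$. Indeed, write $x=z+uy$ with $z\perp y$, apply that case to $u\mapsto f(z+uy)$, and integrate $p$-th powers in $z$, keeping $\lambda$ fixed. We denote the operators in this case by $A_t$ and $H_t$.

Let $I_k=[2^k,2^{k+1})$. If $I=I_k$ or $I=(0,\infty)$, and $a\in C^1(I)$, then (compare \cite{JSW})
\begin{equation}\label{sob}
\|a\|_{V_2(I)}^2\le C\int_I|a(t)|\big(|a(t)|+|ta'(t)|\big)\frac{dt}t .
\end{equation}
To see this we may take $a$ real. The inequality $(u-v)^2\le2\big|u|u|-v|v|\big|$ bounds any sum of squared increments by $4\int_I|aa'|\,dt$. Also, on an interval $[t_0,2t_0)$, the supremum of $a^2$ is at most its mean plus $2\int|aa'|\,dt$.

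We fix a smooth radial $\psi\ge0$, supported in $\{1/2\le|\xi|\le2\}$, with $\sum_j\psi(2^j\xi)=1$ for $\xi\ne0$. Let $\Delta_j$ be the operator with multiplier $\psi(2^j\xi)$.

\medskip\noindent{\bf The averages.}
Let $\Lambda(s)=(1-|s|)_+$. For $t\in I_k$ put $B_tf=\Lambda_{2^k}*f$ and $D_t=A_t-B_t$. Let $\mathbb E^u_k$ be the conditional expectation onto the intervals $u+2^k[m,m+1)$, $m\in\Z$. For $k\le K$ and $u$ uniform in $[0,2^K]$, two points $x,x_1$ lie in the same such interval with probability $\Lambda(2^{-k}(x-x_1))$. Hence
$$
\Lambda_{2^k}*f=2^{-K}\int_0^{2^K}\mathbb E^u_kf\,du\qquad(k\le K).
$$
Only finitely many $k$ occur, so (a) and Lemma \ref{mink} give $[\{B_tf\}]_p\le C\|f\|_p$.

It remains to bound $V_2(\{D_tf\})$ in $L^p$. An increment either stays within one $I_k$ or is bounded by the suprema over two of them. Each $I_k$ contains at most two endpoints of increments of the second kind. Writing $f=\sum_l\Delta_{k+l}f$ on the $k$-th block, we get
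$$
V_2(\{D_tf\})\le C\sum_{l\in\Z}S_lf,\qquad
S_lf=\Big(\sum_k\|\{D_t\Delta_{k+l}f\}\|_{V_2(I_k)}^2\Big)^{1/2}.
$$
On $I_k$ we have $t\partial_tD_tg(x)=g(x-t)-A_tg(x)$. So $\sup_{I_k}|D_tg|+\int_{I_k}|\partial_tD_tg|\,dt$ is at most a constant times the Hardy--Littlewood maximal function of $g$. The Fefferman--Stein and Littlewood--Paley inequalities now show that the sublinear operators $S_l$ are bounded on each $L^p$, $1<p<\infty$, uniformly in $l$.

For $t\in I_k$, the multipliers of $A_t$ and $B_t$ are both $1+O(|2^k\xi|)$ and both $O(|2^k\xi|^{-1})$. Thus the multiplier of $D_t$ is $O(2^{-|l|})$ on the spectrum of $\Delta_{k+l}f$, while that of $t\partial_tD_t$ is bounded by $2$. By \eqref{sob}, Cauchy--Schwarz and Plancherel, $\|S_lf\|_2^2\le C2^{-|l|}\|f\|_2^2$. Interpolation gives $\|S_lf\|_p\le C2^{-c|l|}\|f\|_p$ with $c=c(p)>0$, and we sum over $l$. This proves the bound for $A_t$, and hence for every $A^y_t$.

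\medskip\noindent{\bf The truncated Hilbert transforms.}
Let $w$ be a function of bounded variation on $\R$ that vanishes at infinity, with $\int|a|\,|dw(a)|<\infty$. Since $aA_t^{ay}f(x)=\int_0^af(x-tsy)\,ds$, integration by parts gives
$$
\int_\R w(s)f(x-tsy)\,ds=-\int_\R A^{ay}_tf(x)\,a\,dw(a).
$$
By Lemma \ref{mink} and the bound for the averages,
\begin{equation}\label{bv}
\Big[\Big\{\int_\R w(s)f(\cdot-tsy)\,ds\Big\}_{t>0}\Big]_p\le C\|f\|_p\int_\R|a|\,|dw(a)| .
\end{equation}
As in \cite{CJRW1}, we compare $H_t$ with the conjugate Poisson integral. The Hilbert transform $R_1$ maps $P(s)=1/(1+s^2)$ to $s/(1+s^2)$. Therefore
$$
H_tf=P_t*R_1f+v_t*f,\qquad v(s)=\frac{\chi_{\{|s|>1\}}}s-\frac s{1+s^2}.
$$
Both $P$ and $v$ have bounded variation, vanish at infinity, and have derivative $O(|s|^{-3})$ for $|s|>1$. So \eqref{bv} applies to both terms, and $\|R_1f\|_p\le C\|f\|_p$ finishes the proof.\qed

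\section{Proof of Theorem \ref{thmGS}}

By \eqref{key}, Lemma \ref{mink} and Proposition \ref{line}, it suffices to bound $[\mathcal U^hf]_p$ for $f\in\mathscr S_0$. Following the pattern of \cite{DR}, we decompose in frequency and interpolate. Constants may now depend on $\Omega$ and $\alpha$.

The function $\hat h$ is smooth, and $\hat h(0)=0$ by \eqref{cancel}. Polar coordinates give
$$|\hat h(\xi)|\le\int_{\Sph}|\Omega(\theta)|\min(1,|\theta\cdot\xi|^{-1})\,d\sigma(\theta).$$
For $|\xi|\ge2$, split this integral according to whether $|\theta\cdot\xi'|\ge|\xi|^{-1/2}$. By \eqref{GScond} it is at most $C(\log|\xi|)^{-1-\alpha}$. Hence
$$
\beta_l:=\sup_{2^{l-1}\le|\xi|\le2^{l+1}}|\hat h(\xi)|\le
\begin{cases}C2^l,&l\le0,\\ Cl^{-1-\alpha},&l\ge1.\end{cases}
$$
With $\psi$ as above, now on $\R^n$, let $\widehat{\eta^l}(\xi)=\psi(2^{-l}\xi)$ and $h^l=h*\eta^l$. Since $\sum\beta_l<\infty$, we have $U^h_\varepsilon f=\sum_lU^{h^l}_\varepsilon f$ with absolute convergence. The norm $\|\eta^l\|_{H^1(\R^n)}$ is finite and independent of $l$, and $\|h^l\|_{H^1(\R^n)}\le\|h\|_1\|\eta^l\|_{H^1(\R^n)}$. Proposition \ref{wavelet} therefore gives
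\begin{equation}\label{unif}
[\mathcal U^{\eta^l}f]_r+[\mathcal U^{h^l}f]_r\le C_r\|f\|_r\qquad(1<r<\infty,\ l\in\Z).
\end{equation}

We claim that
\begin{equation}\label{gain}
[\mathcal U^{h^l}f]_2\le C\beta_l\|f\|_2 .
\end{equation}
Let $c(\xi)$ be the mean of $t\mapsto\hat h(t\xi)$ with respect to the measure $\psi(2^{-l}t\xi)\,dt/t$, and put $\hat g=c\hat f$. Then $|c|\le\beta_l$ and $g\in\mathscr S_0$, so $[\mathcal U^{\eta^l}g]_2\le C\beta_l\|f\|_2$ by \eqref{unif}. The difference $U^{h^l}_\varepsilon f-U^{\eta^l}_\varepsilon g$ has Fourier transform $e_\varepsilon\hat f$, where
$$
e_\varepsilon(\xi)=\int_\varepsilon^\infty\big(\hat h(t\xi)-c(\xi)\big)\psi(2^{-l}t\xi)\,\frac{dt}t .
$$
By the choice of $c$, this vanishes unless $2^{l-1}\le\varepsilon|\xi|\le2^{l+1}$. Moreover $|e_\varepsilon|+|\varepsilon\partial_\varepsilon e_\varepsilon|\le C\beta_l$. By \eqref{sob} on $(0,\infty)$ and Plancherel's theorem, the $2$-variation of the difference has $L^2$ norm at most $C\beta_l\|f\|_2$. This proves \eqref{gain}.

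Extend the operators $U^{h^l}_\varepsilon$ to each $L^r$ by continuity, and interpolate between \eqref{unif} and \eqref{gain}. For $V_q$ this is Marcinkiewicz's theorem. For the jumps its proof applies unchanged at each fixed $\lambda$, because $N_\lambda(a+b)\le N_{\lambda/2}(a)+N_{\lambda/2}(b)$ and both bounds are uniform in $\lambda$. Taking $r$ near $1$ or $\infty$, we obtain
$$
[\mathcal U^{h^l}f]_p\le C\beta_l^{\vartheta}\|f\|_p\qquad\text{whenever }0<\vartheta<2/\max(p,p').
$$
The hypothesis on $p$ says that $\max(p,p')<2+2\alpha$, so we can choose $\vartheta>1/(1+\alpha)$. Then $\sum_l\beta_l^\vartheta<\infty$, and Lemma \ref{mink} completes the proof.\qed

\section{Proof of Theorem \ref{thmM}}

In polar coordinates,
$$
M_tf(x)=\int_{\Sph}\Omega(\theta)\int_\R w(s)f(x-ts\theta)\,ds\,d\sigma(\theta),\qquad w(s)=s^{n-1}\chi_{[0,1]}(s).
$$
Apply \eqref{bv} to the inner integral and Lemma \ref{mink} to the outer one.\qed

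\end{document}
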